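\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathrm{P}}
\def\EE{\mathrm{E}}
\def\eps{\epsilon}
\def\nn{\mathbf{n}}
\def\CC{\mathcal{C}}
\def\II{\mathcal{I}}
\newcommand{\sleep}{{\tt s}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dsep}{d_{\mathrm{sep}}}
\newcommand{\Tfill}{T_{\mathrm{full}}}

\begin{document}

\title[The sharp mixing bound for Activated Random Walk]{The sharp mixing bound and the separation profile of Activated Random Walk on a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

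\begin{abstract}
Levine and Liang proved that Activated Random Walk on a ball in $\Z^d$ with radius $r$ and $N$ sites mixes within $N+N^{1-1/(3d)}$ steps, whatever the sleep rates. We find the optimal bound of this kind. For $d\geq 2$, with central or uniform driving, it equals
\[ N+r^{d-1}\big(A_d\log r-A_d'\log\log r+C_\eps+o(1)\big), \]
where $A_d$ and $A_d'$ are explicit in terms of the spanning tree entropy of $\Z^d$. The same formula gives the separation mixing time at every positive sleep rate. The cutoff profile is Gumbel for $d\geq3$. For $d=2$ it is Gumbel with a random shift, given by a Gaussian multiplicative chaos on the circle. We also find the profile for $d=1$, and the order of the correction term on the torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Activated Random Walk}

A universal model of self-organized criticality \cite{BTW} should quickly forget how it was started. Activated Random Walk (ARW) has this property. Levine and Liang \cite{LL} drove it by adding one particle at a time to the ball $B_r=\{x\in\Z^d:|x|<r\}$, with a sink at the boundary. Writing $N=\#B_r$, they showed that for large $r$ and every choice of sleep rates,
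\begin{equation}\label{eq:LL} \tmix(\eps)\leq N+N^{1-\frac1{3d}}. \end{equation}
Their proof bounds the time $\Tfill$ needed by internal DLA to fill the ball. They noted that for $d\geq2$ the exponent can be lowered to $1-\frac1d+\delta$ for any $\delta>0$, and that their method cannot take it below $1-\frac1d$.

Bristiel and Salez \cite{BS} then showed that the tail of $\Tfill$ is exactly the separation distance of the chain. For uniform driving on the ball they proved separation cutoff at time $N+O(r^{d-1/2}\log r)$, with a window of order at most $r^{d-1/2}$ up to a logarithm. In dimension one, Hoffman, Johnson, Junge and Meisel \cite{HJJM} proved that at a fixed finite sleep rate, total variation cutoff occurs earlier, at $N$ times the critical density.

Here we determine the limit law of $\Tfill$ on the ball in every dimension. This gives the optimal form of \eqref{eq:LL}. It also gives the location, window and profile of the separation cutoff at all positive sleep rates. For example, if $d\geq3$ then
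\[ \max_\lambda\tmix(\eps)=N+d\,e^{-h_d/2}\,\frac Nr\Big((d-1)\log r-\frac{d-1}{d}\log\log r+u_\eps+o(1)\Big), \]
where $h_d$ is the spanning tree entropy of $\Z^d$ and $u_\eps$ is a quantile of a Gumbel law. For total variation at a fixed finite sleep rate our result is only an upper bound. We do not address the cutoff conjecture \cite[Conjecture 10]{LL}.

\subsection{The ARW process}
Let $P$ be a substochastic matrix on a set $V$ of $N$ sites. The missing mass is the probability of falling into the sink, which we assume is accessible from every site. Let $G=(I-P)^{-1}$ be the Green function. Active particles perform $P$-walks at rate $1$. A particle alone at $v$ falls asleep at rate $\lambda_v\in[0,\infty]$, and it wakes when another particle arrives.

Fix a \textbf{driving law} $\nu$ on $V$ such that $\nu G(x):=\sum_v\nu(v)G(v,x)>0$ for all $x$. One step of the \textbf{ARW process} $(\sigma_t)$ on $\{0,\sleep\}^V$ adds an active particle at an independent site of law $\nu$, and runs the dynamics until no particle is active. On $B_r$ we take $P$ to be simple random walk killed on exit. \textbf{Central} driving means $\nu=\delta_0$, and \textbf{uniform} driving means that $\nu$ is uniform.

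Let $\pi$ be the stationary law, and set
\[ \dtv(t)=\max_{\sigma_0}\|\PP(\sigma_t\in\cdot)-\pi\|_{TV},\qquad
\dsep(t)=\max_{\sigma_0}\max_{\sigma:\pi(\sigma)>0}\Big(1-\frac{\PP(\sigma_t=\sigma)}{\pi(\sigma)}\Big). \]
The first times at which these are at most $\eps$ are $\tmix(\eps)$ and $\tsep(\eps)$.

When all $\lambda_v=\infty$, each particle walks until it finds an empty site or the sink. This is internal DLA (\textbf{IDLA}) \cite{LBG}. Let $\Tfill$ be the number of particles that IDLA needs to fill $V$, starting from the empty configuration.

\subsection{Plan of the paper}
Section~\ref{s.main} expresses $\Tfill$ through a maximum of linear functions of independent exponential variables (Theorem~\ref{t.exact}). It then states the limit law (Theorem~\ref{t.fill}) and its consequence for mixing (Corollary~\ref{c.ball}). In Section~\ref{s.fill} we analyze this maximum. Most of the work goes into finding and counting the boundary sites that are hardest to reach. Section~\ref{s.conj} contains two conjectures.

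\subsection{Coupling ARW and IDLA}
We need only one fact about ARW. The inequality below is due to Levine and Liang \cite[Theorems 2 and 3]{LL}, and the equality for separation is due to Bristiel and Salez \cite[Proposition 1]{BS}. We recall the argument because our sleep rates need not be constant.

\begin{lemma}\label{l.coupling}
For all $\lambda$ and $t$ we have $\dtv(t)\leq\dsep(t)\leq\PP(\Tfill>t)$. The second inequality is an equality if all $\lambda_v>0$. Both are equalities if all $\lambda_v=\infty$.
\end{lemma}

\begin{proof}
By the abelian property \cite{RS}, we may add all $t$ particles at once and first move them by IDLA, ignoring $\sigma_0$. With probability $\PP(\Tfill\leq t)$, every site then holds an active particle. Any such configuration stabilizes to a sample from $\pi$ \cite[Theorem 1]{LL}. So $\PP(\sigma_t=\sigma)\geq\pi(\sigma)\PP(\Tfill\leq t)$.

Equality holds if $\sigma_0$ is empty and $\sigma$ is full, since fewer than $N$ particles survive when $\Tfill>t$. The full configuration has positive $\pi$-measure if all $\lambda_v>0$, and measure $1$ if all $\lambda_v=\infty$.
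\end{proof}

\section{Main Results}\label{s.main}

\subsection{Exact sampling of the fill time}
Let $(\xi_v)_{v\in V}$ be independent exponential variables of mean $1$, and define
\[ K(v,x)=\frac{G(v,x)}{\nu G(x)},\qquad W=\max_{x\in V}\sum_{v\in V}\big(K(v,x)-1\big)\xi_v. \]

\begin{theorem}\moniker{Law of the fill time}\label{t.exact}
For any $P$ and $\nu$ we have $W\geq0$, and $\Tfill-N$ is distributed as a Poisson variable with random mean $W$.
\end{theorem}

The proof uses the random time change construction of Markov chains \cite[Chapter 6]{EK}. This turns IDLA into the divisible sandpile of Levine and Peres \cite{LP}, with capacity $\xi_v$ at site $v$.

\begin{proof}
For $A\subset V$, start a walk from $\nu$ and stop it when it is first outside $A$. Let $G_A(x)$ be its expected number of visits to $x$ before stopping, and let $H_A(x)$ be the probability that it stops at $x$. As row vectors indexed by $V$, these satisfy $G_A+H_A=\nu+G_AP$. Hence
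\begin{equation}\label{eq:balance} G_A=\nu G-H_AG. \end{equation}

Release the IDLA particles at the times of a rate $1$ Poisson process. The occupied set $A_t$ then jumps from $A$ to $A\cup\{v\}$ at rate $H_A(v)$. By lack of memory, we can construct this chain by adding $v$ at the moment when $\int_0^tH_{A_s}(v)\,ds$ reaches $\xi_v$. Afterward that integral stays constant. Integrating \eqref{eq:balance} up to the time $T$ when $V$ fills gives
\[ \int_0^TG_{A_s}(x)\,ds=T\,\nu G(x)-\xi G(x). \]
The left side is nonnegative, and it vanishes at the last site to be filled. Therefore
\[ T=\max_x\frac{\xi G(x)}{\nu G(x)}=\sum_v\xi_v+W. \]
Multiplying $\xi G\leq T\nu G$ by the nonnegative column vector $(I-P)1$ gives $\sum_v\xi_v\leq T$. So $W\geq0$.

The time $T$ is a sum of $\Tfill$ exponential waiting times, which are independent of $\Tfill$. Also $W$ is homogeneous of degree one in $\xi$. Rescaling $\xi$ by $1+s$, we get for $s>0$
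\[ \EE(1+s)^{-\Tfill}=\EE e^{-s\sum_v\xi_v-sW}=(1+s)^{-N}\,\EE e^{-sW/(1+s)}. \]
Thus $\EE y^{\Tfill-N}=\EE e^{-(1-y)W}$ for $0<y<1$.
\end{proof}

\subsection{Mixing on the ball}
For $m\geq1$ let
\[ h_m=\int_{[0,1]^m}\log\sum_{i=1}^m(2-2\cos2\pi t_i)\,dt. \]
This is the spanning tree entropy of $\Z^m$ \cite{BP}. In particular $h_2=1.166\ldots$ is $4/\pi$ times Catalan's constant. For $d\geq2$, let $\omega$ be the volume of the unit ball in $\R^d$, and put
\[ \theta=d\,\omega\,e^{-h_d/2}\,r^{d-1},\qquad \alpha=\frac{d-1}{d},\qquad
\gamma^2=\begin{cases}e^{h_2}/(2\pi)=0.510\ldots,&d=2,\\0,&d\geq3,\end{cases} \]
\[ b=\Big(d-1+\frac{\gamma^2}2\Big)\log r-\alpha\log\log r. \]
For $d=2$ we also need a Gaussian field on the unit circle. Let $\mathcal W$ be white noise on the unit disk, and for $|\nn|=1$ define
\[ p(y,\nn)=\frac{1-|y|^2}{|y-\nn|^2},\qquad
\Phi_\eps(\nn)=\frac{\gamma}{\sqrt{2\pi}}\int_{|y|<1-\eps}\big(p(y,\nn)-1\big)\,\mathcal W(dy). \]

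\begin{theorem}\moniker{Limit law of the fill time}\label{t.fill}
Let $d\geq2$, and drive IDLA on $B_r$ centrally or uniformly. There is a random variable $Z\in(0,\infty)$, whose law depends only on $d$ and the driving, such that for all $u\in\R$,
\[ \lim_{r\to\infty}\PP\big(\Tfill\leq N+\theta(b+u)\big)=\EE\exp(-Ze^{-u}). \]
\begin{itemize}
\item If $d\geq3$, then $Z$ is a constant.
\item If $d=2$, then there is a deterministic function $w$, bounded between two positive constants, such that
\begin{equation}\label{eq:chaos} Z=\lim_{\eps\to0}\int_{|\nn|=1}e^{\Phi_\eps(\nn)-\frac12\EE\Phi_\eps(\nn)^2}\,w(\nn)\,d\nn. \end{equation}
\end{itemize}
\end{theorem}

The limit \eqref{eq:chaos} is a multiplicative chaos in the sense of Kahane \cite{Ka}. The field $\Phi$ is closely related to the Gaussian fluctuations of IDLA found by Jerison, Levine and Sheffield \cite{JLS}.

The limit in Theorem~\ref{t.fill} is continuous and strictly increasing in $u$, so Lemma~\ref{l.coupling} gives the following.

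\begin{corollary}\moniker{The optimal mixing bound}\label{c.ball}
In the setting of Theorem~\ref{t.fill}, fix $0<\eps<1$ and define $u_\eps$ by $\EE\exp(-Ze^{-u_\eps})=1-\eps$. Then
\[ \max_\lambda\tmix(\eps)=N+\theta\big(b+u_\eps+o(1)\big). \]
The same number equals $\tsep(\eps)$ for every vector of positive sleep rates. In particular, the separation cutoff window has order exactly $r^{d-1}$.
\end{corollary}

For instance, in the plane the error term $N^{5/6}$ of \eqref{eq:LL} becomes $(4.40\ldots+o(1))\,r\log r$. In dimension one there is no logarithm.

\begin{theorem}\moniker{The interval}\label{t.line}
Let $d=1$ and let $\mathcal B$ be a standard Brownian motion. Then $(\Tfill-N)/\sqrt N$ converges in law to $|\mathcal B_1|/\sqrt3$ under central driving, and under uniform driving to
\[ \sup_{0<t<1}\int_0^1\Big(2\min\Big\{\frac yt,\frac{1-y}{1-t}\Big\}-1\Big)\,d\mathcal B_y. \]
\end{theorem}

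\subsection{Mixing on the torus}
On the torus $\Z_n^d$, the bound of \cite[Corollary 6]{LL} has an error term of order $n^{d-1/3}$. The true correction is much smaller.

\begin{theorem}\moniker{The torus}\label{t.torus}
For simple random walk on $\Z_n^d$ with sink at $0$ and uniform driving, $\EE\Tfill-N$ lies between two positive constant multiples of
\[ f_d(n)=\begin{cases}n/\log n,&d=2,\\ n^{1/2},&d=3,\\ \log n,&d\geq4.\end{cases} \]
Consequently $\tmix(\eps)\leq N+C_df_d(n)/\eps$ for all sleep rates.
\end{theorem}

\section{Asymptotics for the fill time of IDLA}\label{s.fill}

\subsection{The limit law in dimension 1}

\begin{proof}[Proof of Theorem~\ref{t.line}]
We may take $r$ to be an integer. Then $N=2r-1$ and $G(v,x)=(r+v\wedge x)(r-v\vee x)/r$.

For central driving, $\nu G(x)=r-|x|$. The function $\xi G$ is concave and vanishes at $\pm r$, so $\xi G/\nu G$ is largest at one of $\pm(r-1)$. Hence $W=|\sum_v(\xi_v-1)v/r|$. The sum has variance $(1+o(1))N/3$, and the central limit theorem applies.

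For uniform driving,
\[ K(v,x)=\frac Nr\min\Big\{\frac{r+v}{r+x},\frac{r-v}{r-x}\Big\},\qquad\sum_v(K(v,x)-1)=0. \]
So we may replace $\xi_v$ by $\xi_v-1$ in $W$. Each $K(\cdot,x)$ has total variation at most $4$. Summation by parts and Donsker's theorem now give the stated limit for $W/\sqrt N$.

In both cases the Poisson fluctuation in Theorem~\ref{t.exact} has order $N^{1/4}$, which is negligible.
\end{proof}

\subsection{Random walk estimates}
Until Section~\ref{s.torus}, let $d\geq2$ and $V=B_r$ with $r$ large. The constants $c,C>0$ depend only on $d$ and on any parameters declared fixed. Let $X_k$ be simple random walk and $\tau$ its exit time from $V$. Write
\[ s_x=r-|x|,\qquad\delta_x=s_x+1,\qquad\nn_x=\frac{x}{|x|},\qquad\kappa=\frac{e^{h_d/2}}{2d}, \]
with $\nn_0$ an arbitrary unit vector. Thus $\theta=\omega r^{d-1}/(2\kappa)$. We must study $W/\theta=\max_xY_x$, where
\[ a_x(v)=\frac{K(v,x)-1}{\theta},\qquad Y_x=\sum_va_x(v)\xi_v,\qquad m_x=\EE Y_x. \]

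We use three standard facts.
\begin{enumerate}[1.]
\item \textbf{Lattice points.} By \cite{Hl},
\begin{equation}\label{eq:gauss} \#B_r=\omega r^d+O(r^{d-4/3}). \end{equation}
\item \textbf{The Green function of $\Z^d$.} Let $g$ be the Green function if $d\geq3$, and minus the potential kernel if $d=2$. By \cite{FU,Uc} there is a continuous function $g_1$ on the sphere such that
\begin{equation}\label{eq:green} g(x)=g_0(|x|)+|x|^{-d}\big(g_1(\nn_x)+o(1)\big),\qquad g_0'(\rho)=-\frac2\omega\rho^{1-d}. \end{equation}
\item \textbf{Gambler's ruin.} For a walk started at depth $s$ in a half-space,
\begin{equation}\label{eq:ruin} \PP(\text{it travels distance $\rho$ before leaving the half-space})\leq C(s+1)/\rho. \end{equation}
To see this for $\rho\geq s+1$, let $x$ be the starting point and let $t(y)$ be one plus the signed depth of $y$. Apply optional stopping to the discrete harmonic function $|y-x|^2+d\,t(y)(3\rho-t(y))$. The bound also holds in $V$ with $s=s_x$, since $V\subset\{y:y\cdot\nn_x<r\}$.
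\end{enumerate}

\begin{lemma}\moniker{The weights}\label{l.weights}
For all $x,v\in V$ we have $m_x\leq C$ and
\begin{gather}
|a_x(v)|\leq C\min\big\{(1+|v-x|)^{1-d},\ \delta_x^{-1}\log(1+\delta_x)\big\},\label{eq:size}\\
\sum_va_x(v)^2\leq\gamma^2\log(r/\delta_x)+C.\label{eq:var}
\end{gather}
There is a constant $c_0\in\R$ such that for $2\delta_x\leq M\leq r$,
\begin{equation}\label{eq:vartail} \sum_{|v-x|>M}a_x(v)^2=\gamma^2\log(r/M)+c_0+O\big((\delta_x/M)^{1/4}+M/r\big). \end{equation}
Finally, if $d=2$, $|x|\geq r/2$ and $|v-x|\geq2\delta_x$, then
\begin{equation}\label{eq:poisson} a_x(v)=\frac{\gamma}{\sqrt{2\pi}}\,\frac{p(v/r,\nn_x)-1}{r}+O\big(\delta_x^{1/4}|v-x|^{-5/4}\big). \end{equation}
\end{lemma}

\begin{proof}
For uniform driving $m_x=0$. For central driving, $m_x\leq C$ is the inequality $\sum_vG(v,x)\leq(N+Cr^{d-1})G(0,x)$ of \cite[Lemma 9]{LL}.

Let $\Delta=|X_\tau|-|X_0|$. Starting from $x$ we have $s_x\leq\Delta\leq\delta_x$. The first step increases the submartingale $|X_k|$ by at least $d^{-1/2}$ with probability at least $1/(2d)$. So $\EE_x\Delta\geq c\delta_x$. Now use
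\begin{equation}\label{eq:two} \sum_vG(v,x)=\EE_x|X_\tau|^2-|x|^2,\qquad G(0,x)=g(x)-\EE_xg(X_\tau). \end{equation}
For both drivings and $|x|\geq r/2$, these identities and \eqref{eq:green} give
\begin{equation}\label{eq:nuG} \nu G(x)=\frac{\EE_x\Delta}{\kappa\theta}\big(1+O(\delta_x/r)\big),\qquad \nu G(x)\geq\frac{c\,\delta_x}{\theta}. \end{equation}
The lower bound extends to all of $V$, because $\nu G$ is superharmonic.

Put $D=1+|v-x|$. If $d\geq3$ then $G(v,x)\leq CD^{2-d}$. If $d=2$ then
\begin{equation}\label{eq:log} G(v,x)\leq C\log(2+\delta_x/D). \end{equation}
Indeed, let $x^*$ be a lattice point nearest to the reflection of $x$ in the line $y\cdot\nn_x=r+3$. The maximum principle gives $G(v,x)\leq g(v-x)-g(v-x^*)+C$, which implies \eqref{eq:log}.

If $\delta_x<D/10$, we improve these bounds by applying \eqref{eq:ruin} at $x$ with $\rho=D/4$. We then do the same at $v$. In all cases this yields
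\begin{equation}\label{eq:Gbounds} G(v,x)\leq C\delta_xD^{1-d},\qquad G(v,x)\leq C\delta_x\delta_vD^{-d}. \end{equation}
Now \eqref{eq:size} follows. For $d\geq3$ it implies \eqref{eq:var}, and also \eqref{eq:vartail} with $c_0=0$.

Let $d=2$ and $q=\delta_x/D$. Since $r/\theta=\gamma/\sqrt{2\pi}$, the estimate \eqref{eq:poisson} says that
\[ |K(v,x)-p|\leq Cq^{1/4}r/D,\qquad\text{where }p=p(v/r,\nn_x). \]
By \eqref{eq:nuG} it is enough to treat central driving. By \eqref{eq:Gbounds}, both $K(v,x)$ and $p$ are at most $C(r/D)\min\{1,\delta_v/D\}$. So we may assume that $q$ is small and that $s_v\geq10Dq^{1/4}$.

In complex notation, let $\widetilde G(v,y)=\frac2\pi\log\frac{|r^2-\bar vy|}{r|y-v|}$. On $V$ and its boundary, $\log|r^2-\bar vy|$ is within $O(1/s_v)$ of a discrete harmonic function of $y$. For $v\neq0$ this follows by centering $g$ at a lattice point nearest to $r^2/\bar v$. Also $\widetilde G(v,\cdot)=O(1/s_v)$ on the boundary. By the maximum principle,
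\[ G(v,y)=\widetilde G(v,y)+O\big(1/s_v+|y-v|^{-2}\big). \]
The same estimate holds with $0$ in place of $v$.

Take $\rho=Dq^{1/2}$. The function $\widetilde G(v,\cdot)-p\,\widetilde G(0,\cdot)$ and its gradient vanish at $r\nn_x$, and its second derivatives are $O(D^{-2})$ within distance $2\rho$ of $x$. So in this region the discrete harmonic function $f=G(v,\cdot)-p\,G(0,\cdot)$ is $O(1/s_v+\rho^2/D^2)$. It vanishes outside $V$. By \eqref{eq:ruin} and $1/D\leq q$,
\[ |K(v,x)-p|=\frac{|f(x)|}{G(0,x)}\leq\frac{Cr}{\rho}\Big(\frac1{s_v}+\frac{\rho^2}{D^2}\Big)\leq C\frac rD\,q^{1/4}. \]
This proves \eqref{eq:poisson}.

Using \eqref{eq:poisson} and comparing a sum with an integral, the left side of \eqref{eq:vartail} equals
\[ \frac{\gamma^2}{2\pi}\int_{|y|<1,\ |y-\nn_x|>M/r}(p(y,\nn_x)-1)^2\,dy+O\big((\delta_x/M)^{1/4}\big). \]
In polar coordinates $(t,\phi)$ about $\nn_x$ we have $p=2t^{-1}\cos\phi-1$. The integral is therefore $\int_{M/r}^2(2\pi/t+k(t))\,dt$ for a fixed bounded function $k$. This gives \eqref{eq:vartail}. By \eqref{eq:log}, the sites within distance $8\delta_x$ of $x$ contribute $O(1)$ to $\sum_va_x(v)^2$, and \eqref{eq:var} follows.
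\end{proof}

By \eqref{eq:size} we can fix $s_0\geq1$ so that $|a_x(v)|\leq\frac14$ whenever $s_x>s_0$. Call $x$ \textbf{shallow} if $s_x\leq s_0$. For shallow $x$, the tail of $Y_x$ is governed by the rate $\beta_x:=1/a_x(x)$. Let $\tau'$ be the minimum of $\tau$ and the first return time to $x$. By \eqref{eq:nuG},
\begin{equation}\label{eq:beta} \kappa\beta_x=\frac{\EE_x\Delta}{G(x,x)}+O(1/r)=\EE_x\big[|X_{\tau'}|-|x|\big]+O(1/r). \end{equation}
In particular $c\leq\beta_x\leq C$. We next compute the analogue of this rate in a half-space.

\subsection{Half-spaces}
Start the walk at $0$. For a unit vector $\nn$ and $s\geq0$, let $\kappa(\nn,s)$ be the mean of $X_k\cdot\nn$ at the first time $k\geq1$ when $X_k=0$ or $X_k\cdot\nn\geq s$. Call $\nn$ \textbf{generic} if it is orthogonal to no nonzero lattice vector. Define
\[ \ell(z)=\sum_{k\geq1}\frac{\PP(X_k=z)}{k},\qquad L(\nn,s)=\sum_{0<z\cdot\nn<s}\ell(z). \]
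By the local limit theorem, $\ell(z)\sim c_\ell|z|^{-d}$ for a constant $c_\ell>0$. So for $s\leq s_0$ we have $L(\nn,s)\leq C$, and the terms with $|z|>R$ contribute $O(1/R)$.

We use two classical results of Spitzer and Baxter \cite[Chapters XII and XVIII]{Fe}. Let $S_k$ be a symmetric random walk on $\R$ whose steps have variance $\sigma^2\in(0,\infty)$.
\begin{itemize}
\item Its first weak ascending ladder height has mean
\[ \frac{\sigma}{\sqrt2}\exp\Big(-\frac12\sum_{k\geq1}\frac{\PP(S_k=0)}{k}\Big). \]
\item The renewal measure of its strict ascending ladder heights is $\sum_{j\geq0}\mu^{*j}/j!$, where $\mu$ is the restriction of $\sum_{k\geq1}\PP(S_k\in\cdot)/k$ to $(0,\infty)$.
\end{itemize}

\begin{lemma}\label{l.half}
\begin{enumerate}[(a)]
\item If $\Z^d\cap\nn^\perp$ has rank $d-m$, then $\kappa(\nn,0)\geq e^{h_m/2}/(2d)$. If $\nn$ is generic, then $\kappa(\nn,0)=\kappa$.
\item If $\nn$ is generic, $0<s\leq s_0$ and $L=L(\nn,s)$, then
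\[ \frac{\kappa(\nn,s)}{\kappa}=1+L+O(L^2),\qquad\frac{\kappa(\nn,s)}{\kappa}\geq1+cL,\qquad L\geq cs^{1/\alpha}. \]
\item The sequence $(m-1)e^{-h_m/2}$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The annihilator of $\Z^d\cap\nn^\perp$ in $\R^d/\Z^d$ is a torus $\mathbb T$ of dimension $m$. Apply the ladder height formula to $X_k\cdot\nn$, for which $\sigma^2=1/d$. Fourier inversion gives
\[ \kappa(\nn,0)=\frac1{2d}\exp\Big(\frac12\int_{\mathbb T}\log\sum_{i=1}^d(2-2\cos2\pi t_i)\,dt\Big), \]
where $dt$ is the Haar probability measure. Some $m$ of the coordinates map $\mathbb T$ onto $\R^m/\Z^m$, and these coordinates are then independent and uniform. Dropping the other terms of the sum proves the inequality. If $m=d$, nothing is dropped.

(b) Let $f(z)$ be the probability that $z\cdot\nn$ is a strict ascending ladder height. In this proof, sums run over $0<z\cdot\nn<s$. Let $G_0$ be the expected number of visits to $0$ before $X_k\cdot\nn$ becomes positive. The mean strict ladder height is $\kappa G_0$. By Wald's identity, the mean height on first reaching $[s,\infty)$ is $\kappa G_0(1+\sum f)$.

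The expected number of visits to $0$ before that time is $G_0(1+\sum f^2)$. To see this, cut a loop at its first and last visits to its highest point, and reverse the last piece. Dividing the two quantities,
\[ \frac{\kappa(\nn,s)}{\kappa}=\frac{1+\sum f}{1+\sum f^2}. \]
The formula for the renewal measure gives $L\leq\sum f\leq e^L-1$. This proves the first claim.

There are two paths of bounded length from $0$ to height $s_0$ that share only their starting point. Hence $f(z)\leq1-c$ in our sums, which gives the second claim.

For the third, apply Minkowski's theorem to the cylinder with axis $\nn$, heights in $(-s,s)$, and radius $Cs^{-1/(d-1)}$. It contains a pair of lattice points $\pm z\neq0$. One of them has positive height, so $L\geq\ell(z)\geq cs^{d/(d-1)}$.

(c) Let $\Sigma_m=\sum_{i\leq m}(2-2\cos2\pi t_i)$ with $t$ uniform. For $m\geq3$, the quantity $\EE[2m/\Sigma_m]$ is the Green function of $\Z^m$ at $0$. It is nonincreasing in $m$ by Jensen's inequality, and it equals $1.516\ldots$ at $m=3$. By Jensen's inequality again,
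\[ e^{h_{m+1}-h_m}\leq1+\EE[2/\Sigma_m]<1+\frac2m<\Big(\frac m{m-1}\Big)^2. \]
For $m=2$ use $e^{h_3}\leq6<4e^{h_2}$. The case $m=1$ is trivial.
\end{proof}

\subsection{The sites that are hardest to reach}
From now on $R=(\log r)^2$. Let $L_R(\nn,s)$ be the part of the sum $L(\nn,s)$ with $|z|\leq R$, and let $L_x=L_R(\nn_x,s_x)$.

\begin{lemma}\moniker{Rates of shallow sites}\label{l.rates}
The shallow sites can be divided into \textbf{regular} sites and exceptional classes $\II_1,\ldots,\II_d$, with the following properties.
\begin{enumerate}[(a)]
\item On $\II_m$ we have $\beta_x\geq e^{(h_m-h_d)/2}-o(1)$ uniformly. Moreover $\#\II_m\leq r^{m-1+o(1)}$ for $m<d$, and $\#\II_d\leq r^{d-4/3+o(1)}$.
\item If $x$ is regular, then
\[ \beta_x=1+L_x+O(L_x^2+1/R),\quad\beta_x\geq1+cL_x-C/R,\quad L_x\geq cs_x^{1/\alpha}-C/R. \]
\item Distinct regular sites satisfy $|x-x'|^{-d}\leq C\max\{L_x,L_{x'},1/R\}$.
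\end{enumerate}
\end{lemma}

\begin{proof}
Fix a shallow $x$. For $1\leq i\leq d+1$ put $R_i=R^{(d+2)i}$, and let $\Lambda_i$ be the real span of
\[ \{z\in\Z^d:|z|\leq R,\ |x\cdot z|\leq R_i\}. \]
A basis chosen from this set has Gram determinant at least $1$, so the projection of $x$ on $\Lambda_i$ has length at most $CR_iR^{d-1}$. In particular $\Lambda_i\neq\R^d$. So there is a first $i$ with $\Lambda_i=\Lambda_{i+1}$. Call this space $\Lambda$, and write its dimension as $d-m$.

If $m<d$, put $x$ in $\II_m$. If $m=d$ and $|z\cdot\nn_x-s_x|\leq r^{-1/2}$ for some lattice vector with $|z|\leq R$, put $x$ in $\II_d$. Otherwise call $x$ regular.

(a) There are $r^{o(1)}$ possible spaces $\Lambda$. Given $\Lambda$, the site $x$ lies within distance $r^{o(1)}$ of the sphere of radius $r$ in $\Lambda^\perp$. This bounds $\#\II_m$ for $m<d$. If $x\in\II_d$, then some $x+z$ with $|z|\leq R$ is within $2r^{-1/2}$ of the sphere of radius $r$. So \eqref{eq:gauss} bounds $\#\II_d$.

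Let $\nn$ be the direction of the projection of $x$ on $\Lambda^\perp$. Then $|\nn-\nn_x|\leq r^{-1+o(1)}$. If $|z|\leq R$ and $z\notin\Lambda$, then $|x\cdot z|>R_{i+1}$, so $z\cdot\nn$ has the sign of $x\cdot z$. Hence
\[ |z|\leq R\text{ and }z\cdot\nn<0\quad\Longrightarrow\quad|x+z|<|x|. \]
These properties survive a small perturbation of $\nn$ within $\Lambda^\perp$, so we may assume that $\Z^d\cap\nn^\perp=\Z^d\cap\Lambda$.

Start the walk at $x$, and let $T$ be the first $k\geq1$ with $(X_k-x)\cdot\nn\geq0$. By \eqref{eq:ruin}, with probability $1-O(1/R)$ the walk stays within distance $R$ of $x$ up to time $T$. On this event $T\leq\tau'$, and the submartingale property bounds the conditional mean of $|X_{\tau'}|-|x|$ below by $(X_T-x)\cdot\nn-o(1)$. Off this event we use $|X_{\tau'}|\geq|x|$. By \eqref{eq:beta} we get $\kappa\beta_x\geq\kappa(\nn,0)-o(1)$. Now apply Lemma~\ref{l.half}(a).

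(b) Choose a generic $\nn$ with $|\nn-\nn_x|\leq r^{-2}$. For $|z|\leq R$ we have $|x+z|-|x|=z\cdot\nn+O(R^2/r)$. By regularity, $x+z\in V$ if and only if $z\cdot\nn<s_x$, and also $L_R(\nn,s_x)=L_x$. So the stopped walks in \eqref{eq:beta} and in the definition of $\kappa(\nn,s_x)$ agree, up to translation, unless they travel distance $R$. Both payoffs are bounded. By \eqref{eq:ruin}, $\kappa\beta_x=\kappa(\nn,s_x)+O(1/R)$. Now apply Lemma~\ref{l.half}(b).

(c) We may assume that $|x'|\geq|x|$ and that $z=x'-x$ has length at most $R$. Then $x\cdot z\geq-R^2/2$, so regularity forces $x\cdot z>0$. Also $z\cdot\nn_x<s_x$, since $x'\in V$. Hence $L_x\geq\ell(z)\geq c|z|^{-d}$.
\end{proof}

The last site to fill will turn out to have $L_x=O(1/\log r)$. So we define the set of \textbf{candidates}, and its order of magnitude, by
\[ \CC_A=\{x\text{ regular}:L_x\log r\leq A\},\qquad N_*=r^{d-1}(\log r)^{-\alpha}. \]
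By Lemma~\ref{l.rates}(b) and \eqref{eq:gauss}, uniformly in $A\geq1$,
\begin{equation}\label{eq:few} \max_{x\in\CC_A}s_x\leq C(A/\log r)^\alpha,\qquad\#\CC_A\leq CA^\alpha N_*. \end{equation}

For the exact count we use an equidistribution theorem of Marklof and Str\"ombergsson \cite[Section 5]{MS}. Let $\nn$ be uniform in a spherical cap, and let $O_\nn$ be a rotation taking $\nn$ to $e_1$ that depends smoothly on $\nn$. Then as $t\to\infty$, the lattice $\mathrm{diag}(t^{1-d},t,\ldots,t)\,O_\nn\Z^d$ converges in law to a Haar distributed lattice $\Gamma$ of covolume one. Passing to dual lattices, the same holds as $t\to0$.

\begin{lemma}\moniker{Counting candidates}\label{l.count}
There is a constant $c_1\in(0,\infty)$ such that for each $A>0$ and each cap $J$ smaller than a hemisphere, with area $|J|$,
\[ \#\{x\in\CC_A:\nn_x\in J\}=\big(c_1A^\alpha|J|+o(1)\big)N_*. \]
\end{lemma}

\begin{proof}
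We first replace the count by a volume. Let $f(\nn,s)$ be smooth and supported in $-1<s<s_0+1$. Suppose that $f$ and each of its derivatives are bounded by powers of $\log r$. Put $F(x)=f(\nn_x,s_x)$ for $x\in\R^d$. Stationary phase on each sphere, and integration by parts, respectively give the two bounds in
\[ |\widehat F(k)|\leq r^{d-1+o(1)}\min\{r^{-1/2},|k|^{-d-1}\},\qquad k\in\Z^d\setminus\{0\}. \]
Use the first bound for $|k|\leq r^{1/(4d)}$ and the second otherwise. Poisson summation yields $\sum_{x\in\Z^d}F(x)=r^{d-1}(\iint f\,d\nn\,ds+O(r^{-c}))$.

Now let $\Omega$ be a set of pairs $(\nn,s)$ with $0<s\leq s_0$. Suppose its boundary lies in $O(R^d)$ surfaces, each of the form $z\cdot\nn=0$ or $z\cdot\nn=s$ with $0<|z|\leq R$, or $s=\text{const}$, or the rim of a cap. Smooth $1_\Omega$ from above and from below at scale $(\log r)^{-C}$. We obtain, uniformly in $\Omega$,
\begin{equation}\label{eq:shell} \#\{x\in\Z^d:(\nn_x,s_x)\in\Omega\}=r^{d-1}\big(|\Omega|+O((\log r)^{-3})\big). \end{equation}

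This applies to $\Omega=\{\nn\in J,\ L_R(\nn,s)\leq A/\log r\}$. There are only $o(N_*)$ exceptional sites, and $L-L_R=o(1/\log r)$. So it remains to show that
\begin{equation}\label{eq:volume} y^{-\alpha}\big|\{(\nn,s)\in J\times(0,s_0]:L(\nn,s)\leq y\}\big|\to c_1|J|\qquad\text{as }y\to0. \end{equation}

Let $\Gamma_{\nn,y}=\mathrm{diag}(y^{-\alpha},y^{1/d},\ldots,y^{1/d})\,O_\nn\Z^d$. For a lattice $\Gamma\subset\R\times\R^{d-1}$, put
\[ H(\Gamma,t)=c_\ell\sum_{(z_1,z')\in\Gamma,\ 0<z_1<t}|z'|^{-d}. \]
For fixed generic $\nn$ and $t>0$, the shortest vector appearing in $L(\nn,y^\alpha t)$ tends to infinity as $y\to0$. Hence $L(\nn,y^\alpha t)=(1+o(1))\,y\,H(\Gamma_{\nn,y},t)$.

The tails of the series $H$ are locally uniformly small in $\Gamma$, so $H(\cdot,t)$ is continuous at almost every $\Gamma$. For almost every $\Gamma$ the coordinates $z_1$ are dense in $\R$, so $H(\Gamma,\cdot)$ is strictly increasing. Thus $\PP(H(\Gamma,t)=1)=0$ for almost every $t$. For such $t$, equidistribution gives
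\[ |\{\nn\in J:L(\nn,y^\alpha t)\leq y\}|\to|J|\,\PP(H(\Gamma,t)\leq1). \]
By Lemma~\ref{l.half}(b), the left side vanishes for $t>C$. Integrating over $t$ proves \eqref{eq:volume} with $c_1=\int_0^\infty\PP(H(\Gamma,t)\leq1)\,dt<\infty$. Finally $c_1>0$, since $H(\Gamma,t)\to0$ as $t\to0$.
\end{proof}

\subsection{The limit law in higher dimensions}
Fix $u\in\R$. Let
\[ \Psi(t)=\log\EE e^{t(\xi_v-1)}=-t-\log(1-t). \]
Then $\Psi\geq0$, and $\Psi(t)=t^2/2+O(|t|^3)$ on compact subsets of $(-\infty,1)$. By \eqref{eq:size}, $\sum_v|a_x(v)|^3\leq C$, and the terms with $|v-x|>M$ contribute $O(1/M)$.

If $x$ is shallow and $v\neq x$, then
\begin{equation}\label{eq:gap} \beta_xa_x(v)\leq\frac{G(v,x)}{G(x,x)}=\PP_v(\text{hit $x$ before time $\tau$})\leq1-c, \end{equation}
because each neighbor of $x$ has a path of bounded length out of $V$ that avoids $x$. Also, the definition of $b$ and the inequality $\gamma^2<\frac23$ give
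\begin{equation}\label{eq:exponent} e^{-\beta b}\,r^{\beta^2\gamma^2/2}\leq N_*^{-1}r^{-(\beta-1)/3}\qquad(1\leq\beta\leq2), \end{equation}
with equality at $\beta=1$.

\begin{lemma}\moniker{Only candidates matter}\label{l.discard}
\[ \lim_{A\to\infty}\limsup_{r\to\infty}\sum_{x\notin\CC_A}\PP(Y_x>b+u)=0. \]
\end{lemma}

\begin{proof}
If $x$ is not shallow, then Markov's inequality for $e^{2Y_x}$ and \eqref{eq:var} give
\[ \PP(Y_x>b+u)\leq Ce^{-2b}(r/\delta_x)^{2\gamma^2}. \]
The sum over these $x$ is at most $r^{2-d+o(1)}$ if $d\geq3$. If $d=2$ it is at most $r^{\gamma^2-1+o(1)}$, since $2\gamma^2>1$. Both bounds tend to $0$.

Let $x$ be shallow and $0<\beta\leq\beta_x$. For all real $t$ we have $\PP(a_x(x)\xi_x>t)\leq e^{-\beta t}$. Condition on the other $\xi_v$, and use \eqref{eq:gap} and \eqref{eq:var}. This gives
\begin{equation}\label{eq:tail} \PP(Y_x>b+u)\leq Ce^{-\beta b}\,r^{\beta^2\gamma^2/2}. \end{equation}

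We now apply Lemma~\ref{l.rates}(a). The class $\II_1$ contributes $o(1)$, by taking $\beta$ to be a small constant. The class $\II_d$ contributes at most $r^{-1/3+o(1)}$, by taking $\beta=1-o(1)$. If $1<m<d$, then $\gamma=0$, and the contribution of $\II_m$ is at most $r$ to the power
\[ (m-1)-(d-1)e^{(h_m-h_d)/2}+o(1). \]
This exponent has a negative limit by Lemma~\ref{l.half}(c).

Finally, let $x\notin\CC_A$ be regular, with $A\geq1$. By Lemma~\ref{l.rates}(b) we may take $\beta=1+cL_x\leq2$. Then \eqref{eq:tail} and \eqref{eq:exponent} give the bound $CN_*^{-1}e^{-cL_x\log r}$. By \eqref{eq:few}, these terms sum to at most $C\sum_{k\geq A}k^\alpha e^{-ck}$.
\end{proof}

Now fix $A\geq1$ and write $\CC=\CC_A$. For $x\in\CC$ define
\[ \mu_x=\exp\Big(-\beta_x(b-m_x)-1+\sum_{v\neq x}\Psi(\beta_xa_x(v))\Big). \]
We will see that $\mu_x$ approximates $\PP(Y_x>b)$.

\begin{lemma}\moniker{The intensity}\label{l.intensity}
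We have $\mu_x\leq C/N_*$ on $\CC$. The measure on the unit sphere with mass $\mu_x$ at $\nn_x$ for each $x\in\CC$ converges weakly to $c_Aw(\nn)\,d\nn$. Here $w$ is independent of $A$ and bounded between positive constants, and $c_A\uparrow1$ as $A\to\infty$.
\end{lemma}

\begin{proof}
On $\CC$ we have $\beta_x=1+L_x+O((\log r)^{-2})$. Therefore
\begin{equation}\label{eq:mu} \mu_x=N_*^{-1}\exp\big(-(d-1-\gamma^2/2)L_x\log r+\beta_xm_x-1+j_x+o(1)\big), \end{equation}
where
\[ j_x=\sum_{v\neq x}\Psi(\beta_xa_x(v))-\tfrac12\beta_x^2\gamma^2\log r. \]
By \eqref{eq:vartail} and \eqref{eq:gap}, $j_x$ is bounded.

For uniform driving $m_x=0$. For central driving we expand \eqref{eq:two} one term further. By \eqref{eq:ruin} the displacement $X_\tau-x$ is tight, so the terms involving $g_1$ in \eqref{eq:green} cancel up to $o(r^{-d})$. Thus
\begin{align*}
\sum_vG(v,x)&=2|x|\,\EE_x\Delta+\EE_x\Delta^2,\\
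G(0,x)&=\frac{1}{\omega|x|^d}\Big(2|x|\,\EE_x\Delta-(d-1)\EE_x\Delta^2+o(1)\Big).
\end{align*}
By \eqref{eq:gauss} and \eqref{eq:few}, $N=\omega|x|^d+o(r^{d-1})$. Hence
\[ m_x=d\kappa\,\frac{\EE_x\Delta^2}{\EE_x\Delta}+o(1), \]
which is bounded.

Suppose that $r\to\infty$ and $x=x(r)\in\CC$, with $\nn_x$ tending to a generic $\nn$. Since $s_x\to0$, the set $V-x$ converges locally to $\{z:z\cdot\nn\leq0\}$. The walk leaves this half-space in finite time. So the law of $\Delta$ converges, and so does $\beta_xa_x(x+z)$ for each fixed $z$ in the half-space. The latter limit is the probability of hitting $0$ from $z$ before leaving. In particular $m_x$ converges.

Split the sum in $j_x$ at distance $M$ from $x$. The inner part converges. By \eqref{eq:vartail}, the rest of $j_x$ equals $\frac12(c_0-\gamma^2\log M)+O(M^{-1/4})+o(1)$. Since $M$ is arbitrary, $j_x$ converges. So $\exp(\beta_xm_x-1+j_x)$ tends to a limit $w_0(\nn)$ that depends only on $\nn$ and the driving.

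By Lemma~\ref{l.count}, the measure with mass $1/N_*$ at each point $(\nn_x,L_x\log r)$, $x\in\CC$, converges weakly to $c_1\,d\nn\,d(y^\alpha)$ on $0\leq y\leq A$. Almost every $\nn$ is generic. By \eqref{eq:mu}, Skorokhod representation and bounded convergence, the measure in the lemma converges to
\[ \Big(c_1\int_0^Ae^{-(d-1-\gamma^2/2)y}\,d(y^\alpha)\Big)\,w_0(\nn)\,d\nn. \]
Define $w$ to be this density with $A=\infty$.
\end{proof}

Next we separate each $Y_x$ into a local part and a distant part. Let $M=(\log r)^{1/(2d)}$, and let
\[ Q_x=\{v\in V:|v-x|\leq M\},\qquad Q=\bigcup_{x\in\CC}Q_x. \]
By Lemma~\ref{l.rates}(c), the sets $Q_x$ are at distance at least $cM^2$ from each other. Let $U_x$, $U_x'$ and $S_x$ be the sums of $\beta_xa_x(v)(\xi_v-1)$ over $v$ in $Q_x\setminus\{x\}$, in $Q\setminus Q_x$, and in $V\setminus Q$, respectively. Put
\[ Z_r=\sum_{x\in\CC}\mu_x\frac{e^{S_x}}{\EE e^{S_x}}. \]
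The next lemma adapts the usual $L^2$ construction of multiplicative chaos \cite{Ka,Be}.

\begin{lemma}\moniker{The distant part}\label{l.chaos}
$Z_r$ converges in law to $c_AZ$. Here $Z=\int w(\nn)\,d\nn$ if $d\geq3$. If $d=2$, then $Z$ is the limit \eqref{eq:chaos}, which exists and is almost surely positive.
\end{lemma}

\begin{proof}
For $I\subset V\setminus Q$, let $S_x^I$ be the part of $S_x$ coming from $v\in I$, and let $e_x^I=e^{S_x^I}/\EE e^{S_x^I}$. Write $e_x=e_x^{V\setminus Q}$. Expanding $\Psi$ gives
\begin{equation}\label{eq:second} \EE[e_x^Ie_{x'}^I]=\exp\Big(\beta_x\beta_{x'}\sum_{v\in I}a_x(v)a_{x'}(v)+O(1/M)\Big). \end{equation}
If $d\geq3$, this tends to $1$ uniformly, by \eqref{eq:size} and Cauchy--Schwarz. So the variance of $Z_r$ tends to $0$, and Lemma~\ref{l.intensity} gives the result.

Let $d=2$ and $D=1+|x-x'|$. By \eqref{eq:size}, the sites within distance $20D$ of $x$ contribute $O(1)$ to $\sum_v|a_x(v)a_{x'}(v)|$. By Cauchy--Schwarz and \eqref{eq:vartail}, the others contribute at most $\gamma^2\log(r/D)+C$. Since $\beta_x=1+O(1/\log r)$,
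\[ \EE[e_xe_{x'}]\leq C(r/D)^{\gamma^2}. \]
By \eqref{eq:few} and \eqref{eq:shell}, the candidates within distance $\rho r$ of $x$ have total $\mu$-mass at most $C\rho$ when $\rho\geq(\log r)^{-2}$. For all $\rho\geq1/r$ this mass is at most $C\rho(\log r)^{1/2}$, since there are $O(\rho r)$ such sites. Sum over dyadic distances, and note that $2(1-\gamma^2)>\frac12$. For each fixed $\rho\leq2$ we get
\begin{equation}\label{eq:energy} \sum_{|x-x'|\leq\rho r}\mu_x\mu_{x'}\EE[e_xe_{x'}]\leq C\rho^{1-\gamma^2}+o(1). \end{equation}
In particular $\EE Z_r^2\leq C$.

Fix $\eps>0$. Let $I=B_{(1-\eps)r}$ and $Z_{r,\eps}=\sum_x\mu_xe_x^I$. This is the conditional mean of $Z_r$ given $(\xi_v)_{v\in I}$, so
\[ \EE(Z_r-Z_{r,\eps})^2=\sum_{x,x'}\mu_x\mu_{x'}\big(\EE[e_xe_{x'}]-\EE[e_x^Ie_{x'}^I]\big). \]
The set $V\setminus I$ has $O(\eps r^2)$ points. So if $|x-x'|>\eps^{1/4}r$, then
\[ \sum_{v\in V\setminus I}|a_x(v)a_{x'}(v)|\leq\frac{C}{|x-x'|}\sum_{v\in V\setminus I}\Big(\frac1{1+|v-x|}+\frac1{1+|v-x'|}\Big)\leq C\eps^{1/4}. \]
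Use \eqref{eq:second} for these pairs and \eqref{eq:energy} for the others. We obtain
\begin{equation}\label{eq:approx} \limsup_{r\to\infty}\EE(Z_r-Z_{r,\eps})^2\leq C\eps^{(1-\gamma^2)/4}. \end{equation}

Let $Z^\eps$ be the integral in \eqref{eq:chaos}. We claim that $Z_{r,\eps}\to c_AZ^\eps$ in law. Divide the circle into finitely many short arcs. In $S_x^I$, replace $\beta_xa_x(v)$ by the main term of \eqref{eq:poisson}, evaluated at the midpoint of the arc containing $\nn_x$. The coefficients remain $O(1/r)$, and their change in $\ell^2$ is uniformly small if the arcs are short and $r$ is large. So the change in $Z_{r,\eps}$ is small in $L^2$. Only finitely many distinct sums now remain. By the central limit theorem, they converge jointly to the values of $\Phi_\eps$ at the midpoints, and their exponential moments converge as well. Lemma~\ref{l.intensity} gives the limiting mass of each arc. Refining the arcs proves the claim.

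As $\eps\downarrow0$, the variables $Z^\eps$ form a martingale, which is bounded in $L^2$ by Fatou's lemma. So it converges to a limit $Z$ with $\EE Z=\int w>0$. By \eqref{eq:approx}, $Z_r\to c_AZ$ in law. The event $\{Z>0\}$ does not depend on the white noise in any smaller disk. By Kolmogorov's zero-one law it has probability $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fill}]
For $x\in\CC$ let $t_x=\beta_x(b+u-m_x)+1$. Then
\[ \{Y_x>b+u\}=\{\xi_x>t_x-U_x-U_x'-S_x\},\qquad\EE e^{U_x+U_x'+S_x-t_x}=e^{-\beta_xu}\mu_x. \]

First we remove $U_x'$. The sites of $Q\setminus Q_x$ have depth at most $M+1$, and are at distance at least $cM^2$ from $x$. By \eqref{eq:size}, the sum of $a_x(v)^2$ over these sites is $O(1/M)$. Hence $\EE|e^{U_x'}-1|=o(1)$ uniformly. Let
\[ F_x=\{\xi_x>t_x-U_x-S_x\}. \]
Integrating over $\xi_x$ first, the probability that exactly one of $F_x$ and $\{Y_x>b+u\}$ occurs is at most
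\[ \EE e^{U_x+S_x-t_x}\ \EE|e^{U_x'}-1|=o(\mu_x). \]
These errors sum to $o(1)$.

Let $\mathcal G$ be the $\sigma$-field generated by $(\xi_v)_{v\notin Q}$. Given $\mathcal G$, the events $F_x$ are independent, with probabilities
\[ q_x=\EE\big[\min\{1,e^{U_x+S_x-t_x}\}\,\big|\,\mathcal G\big]. \]
Let $\bar q_x$ be the same conditional mean without the truncation at $1$. Then $\sum_x\bar q_x=(e^{-u}+o(1))Z_r$.

By \eqref{eq:gap} we can fix a small $\eta>0$ so that $(1+\eta)\beta_xa_x(v)$ stays bounded away from $1$ for $v\neq x$. Both $\EE(\bar q_x-q_x)$ and $\EE q_x^2$ are at most
\[ \EE e^{(1+\eta)(U_x+S_x-t_x)}\leq CN_*^{-1}r^{-\eta/4}. \]
Here we used \eqref{eq:var}, and \eqref{eq:exponent} with $\beta=(1+\eta)\beta_x$. Now $\#\CC\leq CN_*$, and $|\prod_x(1-q_x)-e^{-\sum_xq_x}|\leq\sum_xq_x^2$. With Lemma~\ref{l.chaos} we conclude that
\[ \PP\Big(\max_{x\in\CC}Y_x\leq b+u\Big)=\EE\exp(-e^{-u}Z_r)+o(1)\longrightarrow\EE\exp(-c_AZe^{-u}). \]

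Let $A\to\infty$ and apply Lemma~\ref{l.discard}. This gives
\[ \PP\big(W\leq\theta(b+u)\big)\to\EE\exp(-Ze^{-u}). \]
In particular, $W=O(\theta\log r)$ in probability. So the Poisson variable in Theorem~\ref{t.exact} differs from $W$ by $o(\theta)$ in probability, and it has the same limit law.
\end{proof}

\subsection{The torus}\label{s.torus}

\begin{proof}[Proof of Theorem~\ref{t.torus}]
Here $N=n^d-1$. Let $g$ now be the mean zero Green function of the torus, and let $\rho(x)=g(0)-g(x)$. Then
\[ G(v,x)=g(v-x)-g(v)+\rho(x),\qquad\nu G(x)=n^d\rho(x)/N. \]
The number $\rho(x)$ is proportional to the effective resistance from $0$ to $x$. For $x\neq0$ it has order $\log(1+|x|)$ if $d=2$, and order $1$ if $d\geq3$.

Add an independent exponential variable $\xi_0$, and put $\phi(x)=\sum_vg(v-x)(\xi_v-1)$. The Gaussian version of this field was studied in \cite{LMPU}. By Theorem~\ref{t.exact},
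\[ \EE\Tfill-N=\EE W=\frac N{n^d}\,\EE\max_{x\neq0}\frac{\phi(x)-\phi(0)}{\rho(x)}. \]
Convolution by $g$ multiplies the Fourier mode $k\neq0$ by a factor of order $n^2/|k|^2$.

Let $d\in\{2,3\}$. By Parseval's identity,
\[ \EE(\phi(x)-\phi(y))^2\leq Cn^{4-d}\sum_{k\neq0}\frac{\min\{1,|k||x-y|/n\}^2}{|k|^4}\leq Cn^{3-d}|x-y|. \]
For linear combinations of the variables $\xi_v-1$, each $L^p$ norm with $1\leq p<\infty$ is comparable to the $L^2$ norm. Dyadic chaining therefore gives
\[ \EE\max_{|x|\leq t}|\phi(x)-\phi(0)|\leq C(n^{3-d}t)^{1/2}. \]
This proves the upper bound; for $d=2$, treat $|x|\leq\sqrt n$ and $|x|>\sqrt n$ separately.

For the lower bound, keep only the sites $\pm x$ with $x=\lfloor n/4\rfloor e_1$. The mean of the maximum over these two sites is $\EE|\phi(x)-\phi(-x)|/(2\rho(x))$. The mode $k=e_1$ shows that this is at least $cn^{2-d/2}/\rho(x)$.

Let $d\geq4$. The Fourier expansion gives $\max|g|\leq C$ and $\sum g^2\leq C\log n$. So $\EE e^{c|\phi(x)|}\leq n^C$, and a union bound proves the upper bound.

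For the lower bound, let $x$ be the site of $V$ with the largest $\xi_x$. Given $x$, the mean of $\xi_x$ is at least $\log N$, and the other $\xi_v$ have a common mean at most $1$. Also $\sum_v(K(v,x)-1)=0$ and $K(x,x)=2N/n^d$. Hence $\EE W\geq(1-o(1))\log N$.

The mixing bound follows from Lemma~\ref{l.coupling} and Markov's inequality for $\Tfill-N\geq0$.
\end{proof}

\section{Conjectures}\label{s.conj}

We end with two statements that our proofs do not reach. The first concerns total variation at a fixed sleep rate, where Corollary~\ref{c.ball} gives only an upper bound.

\begin{conjecture}\moniker{The total variation window}
Fix $d\geq2$, a constant sleep rate $0<\lambda<\infty$, and $0<\eps<\frac12$. For uniform driving on $B_r$, the difference $\tmix(\eps)-\tmix(1-\eps)$ has order $r^{d-1}$.
\end{conjecture}

The second is suggested by Lemma~\ref{l.half}(a), which gives the same constant $\kappa$ in almost every direction.

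\begin{conjecture}\moniker{Other domains}
Let $d\geq2$, and let $\Omega\subset\R^d$ be a bounded convex domain whose boundary is smooth and positively curved. For uniform driving on $V=r\Omega\cap\Z^d$, the ratio $(\Tfill-\#V)/(r^{d-1}\log r)$ converges in probability to a positive constant.
\end{conjecture}

\end{document}
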